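\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
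\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vgam}{\boldsymbol{\gamma}}
\newcommand{\vxi}{\boldsymbol{\xi}}

\title{A Short Proof of Kronecker Matrix-Vector Lower Bounds,\\
with No Conditioning Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer, Swartworth, and Woodruff showed that estimating the spectral norm or the
trace of an $n^q\times n^q$ matrix takes exponentially many queries when every
query vector has the form $\vv_1\otimes\cdots\otimes\vv_q$, provided that the
queries are well conditioned. We give a short, self-contained proof of these
bounds that needs no assumption on conditioning. It has two ingredients. Giving
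the planted signal a random sign reduces the analysis of adaptive algorithms to
the inequality $\cosh\ge1$. A fourth-moment computation then shows that the
signal is nearly orthogonal to the entire span of the queries.
\end{abstract}

\section{Introduction}

Large linear operators in quantum physics and scientific computing are often
stored as tensor networks. Such an operator is a matrix
$\mA\in\R^{n^q\times n^q}$ that is far too big to write down, yet can be applied
cheaply to vectors that are themselves tensor products \cite{FKEG22,MA23}. This
motivates the following model.

\begin{definition}
A \emph{Kronecker vector} is a vector $\vv=\vv_1\otimes\cdots\otimes\vv_q$ whose
factors each have $n$ entries. Given a real Kronecker vector $\vv$, a
\emph{Kronecker matrix-vector query} returns $\mA\vv$, and a \emph{Kronecker
vector-matrix-vector query} returns $\vv^\T\mA\vv$.
\end{definition}

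Meyer, Swartworth, and Woodruff \cite{MSW25} proved that spectral norm estimation
and trace estimation have exponential query complexity in this model. Their
bounds deteriorate with the condition number $\kappa$ of the matrix of query
vectors, and they asked whether this dependence can be removed. Their proof
combines subexponential concentration, truncated $\chi^2$-divergences, an
induction that unrolls likelihood ratios, and several results adapted from
\cite{SER17}.

We replace this machinery by two short lemmas, in which $\kappa$ never appears.

\begin{theorem}[Informal version of Theorem~\ref{thm:spectral}]
Approximating $\norm{\mA}_2$ within a constant factor takes $\Omega(1.049^q)$
Kronecker matrix-vector queries, for every algorithm.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:trace}]
Approximating the trace of a PSD matrix within a constant factor takes
$\Omega(1.049^q)$ Kronecker vector-matrix-vector queries, for every algorithm.
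\end{theorem}

After reviewing earlier work, we fix notation in Section~\ref{sec:prelims}.
Section~\ref{sec:overview} states the results formally and recovers the main
theorems of \cite{MSW25} from them. Sections~\ref{sec:proofs}
and~\ref{sec:span} contain the whole proof. Appendix~\ref{app:conj}, which the
proof does not use, settles a conjecture from \cite{MSW25}.

\subsection{Related Work}

The closest work is \cite{MSW25}, and we know of no other proof of its main
theorems. From it we take the shape of the hard instance, Gaussian noise plus a
spike built from a random Kronecker vector, and the insight that such a spike has
unusually small overlap with Kronecker queries. We also use its reduction from
norm estimation to trace estimation. The spiked matrix approach to matrix-vector
lower bounds comes from \cite{SER17}. Other work analyzes particular Kronecker
sketches and estimators \cite{AK19,MA23,CEMT25,BM26}.

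Our tools have precedents as well. Averaging over a sign to produce a $\cosh$ is
the classical proof of the Gaussian shift inequality for symmetric sets; see
\cite{LS01}. One-sided bounds on likelihood ratios are a standard way to handle
adaptivity in quantum learning \cite{CCHL21}. Fourth-moment formulas that sum
over all subsets of the modes appear in \cite{HM13,MA23}, and bounding a moment
one mode at a time is a familiar tensorization argument \cite{Bec75,AK19}.
Exploiting low rank across many partitions of the modes is an idea from
arithmetic circuit complexity \cite{NW97,Raz09}. To our knowledge, the
combination of these tools in Lemma~\ref{lem:moment} is new.

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\ge2$ and $D=n^q$. The constants hidden by $\Omega(\cdot)$ are
absolute. A $t$-query algorithm makes at most $t$ queries on every run, and may
be randomized and adaptive. For $K\ge1$, an algorithm \emph{$K$-approximates} a
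quantity $F\ge0$ if, on every input, its output lies in $[F,KF]$ with probability
at least $\frac23$. A \emph{linear measurement} of $\vz\in\R^N$ is an inner
product of $\vz$ with a vector of the algorithm's choice.

The transpose $\vx^\T$ involves no conjugation, even for complex $\vx$. We write
$\norm{\vx}$ for the Euclidean norm, $\norm{\mX}_2$ and $\norm{\mX}_F$ for the
spectral and Frobenius norms, and $\norm{\mX}_{(p)}$ for the $\ell_p$ norm of the
singular values. For $\vx\in\C^D$ and $S\subseteq[q]$, the \emph{flattening}
$\mX_S$ arranges the entries of $\vx$ in a matrix with rows indexed by the modes
in $S$ and columns indexed by the other modes. Every flattening of a Kronecker
vector has rank at most one.

We use two textbook facts about matrices. The first is H\"older's inequality
$|\tr(\mX^\T\mY)|\le\norm{\mX}_{(4/3)}\norm{\mY}_{(4)}$
\cite[Chapter~IV]{Bha97}. The second is that $\E\norm{\mG}_2\le2\sqrt D$ when
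$\mG\in\R^{D\times D}$ has iid $\cN(0,1)$ entries \cite[Theorem~7.3.1]{Ver18}.
Finally, set
\[
  \beta=(108/125)^{1/4}<1,
  \qquad
  B=\beta^{-4/3}>1.049 .
\]

\section{Technical Overview}\label{sec:overview}

\subsection{The Lower Bounds}

\begin{theorem}\label{thm:spectral}
If an algorithm $K$-approximates the spectral norm of every symmetric
$\mA\in\R^{D\times D}$ using $t$ Kronecker matrix-vector queries, then
$t=\Omega(B^q/K^{4/3})$.
\end{theorem}

\begin{theorem}\label{thm:trace}
If an algorithm $K$-approximates the trace of every PSD $\mA\in\R^{D\times D}$
using $t$ Kronecker vector-matrix-vector queries, then $t=\Omega(B^q/K^{2/3})$.
\end{theorem}

The main theorems of \cite{MSW25} are phrased using two universal constants
$C_0,C_\tau>1$. The proof there gives $C_0=C_\tau=e^\alpha$ with $\alpha<0.006$.
We recover both theorems, with room to increase the constants.

\begin{corollary}[Main theorems of \cite{MSW25}]\label{cor:msw}
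Let $C_0,C_\tau\in(1,1.02]$, $\kappa\ge1$, and $\eps\in(0,\frac12]$. For
algorithms that succeed with probability $\frac23$, and in particular for those
whose queries have condition number at most $\kappa$:
\begin{enumerate}
\item estimating the spectral norm of a symmetric matrix within a factor
$C_\tau^{q/2}$ takes $\Omega(\min\{C_0^{q/2},\,C_\tau^{q/2}/\kappa^2\})$ Kronecker
matrix-vector queries;
\item estimating the trace of a PSD matrix to relative error $1\pm\eps$ takes
$\Omega(\min\{C_0^{q/2},\,C_\tau^{q/2}/(\kappa^2\sqrt\eps)\})$ Kronecker
vector-matrix-vector queries.
\end{enumerate}
\end{corollary}

\begin{proof}
Both minima are at most $C_0^{q/2}$, whatever $\kappa$ and $\eps$ are. An
estimate that errs by a factor $C_\tau^{q/2}$ in either direction rescales to a
$C_\tau^q$-approximation. Theorem~\ref{thm:spectral} then gives
$t=\Omega((B/C_\tau^{4/3})^q)$, and $C_0^{1/2}C_\tau^{4/3}\le1.02^2<B$. A
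$(1\pm\eps)$ estimate rescales to a $3$-approximation, so
Theorem~\ref{thm:trace} gives $t=\Omega(B^q)$.
\end{proof}

The bound also applies to $(1\pm\frac12)$ estimates of the top eigenvalue.
Indeed, $\norm{\mA}_2=\max\{\lambda_1(\mA),\lambda_1(-\mA)\}$, and we may take the
median of constantly many runs on each of $\pm\mA$.

\subsection{The Two Lemmas}

The first lemma handles adaptivity and does not involve Kronecker structure.

\begin{lemma}\label{lem:adaptive}
Let $\nu$ be a seminorm on $\R^N$, let $\vg\sim\cN(\mathbf0,\mI_N)$, and let
$M>0$ satisfy $\E\,\nu(\vg)\le M$. Suppose that $\cA$ $K$-approximates $\nu(\vz)$
for every $\vz\in\R^N$ from a bounded number of linear measurements. Let $\mPi$
be the orthogonal projector onto the span of the measurement vectors that $\cA$
chooses on input $\vg$. Let $\vh$ be a random vector, independent of $\vg$ and of
the coins of $\cA$, with the same law as $-\vh$. If $\nu(\vh)\ge51KM$ always, then
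\[
  \E\norm{\mPi\vh}\ge\tfrac14 .
\]
\end{lemma}

The projector $\mPi$ comes from a run on pure noise, so it is independent of
$\vh$. It therefore suffices to find a signal that is nearly orthogonal to any
\emph{fixed} span of Kronecker vectors.

\begin{lemma}\label{lem:span}
There is a random unit vector $\vw\in\R^D$ such that, whenever $\mP$ is the
orthogonal projector onto the span of at most $t$ real Kronecker vectors,
\[
  \E\norm{\mP\vw}\le\frac{2\,t^{3/4}\beta^q}{\sqrt D}.
\]
\end{lemma}

A uniformly random unit vector would have overlap about $\sqrt{t/D}$, so the gain
is the factor $\beta^q$. In \cite{MSW25} such a gain is proved for one query at a
time, and passing to the span is what costs a factor of $\kappa$. We use only the
fact that every flattening of every vector in the span has rank at most $t$. This
holds however close the queries are to being linearly dependent.

\section{Proving Theorem~\ref{thm:spectral} and Theorem~\ref{thm:trace}}
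\label{sec:proofs}

\subsection{Handling Adaptivity with a Random Sign}

\begin{proof}[Proof of Lemma~\ref{lem:adaptive}]
Say that $\cA$ \emph{accepts} if its output is at most $25KM$. By Markov's
inequality, $\nu(\vg)\le25M$ with probability at least $0.96$. In that event
$\nu(\vg+\vh)\ge26KM$, so a correct run accepts $\vg$ and a correct run rejects
$\vg+\vh$. Hence
\[
  \Pr[\cA\text{ accepts }\vg]-\Pr[\cA\text{ accepts }\vg+\vh]
  \ge(\tfrac23-0.04)-(\tfrac13+0.04)>\tfrac14 .
\]
We show that the left side is at most $\E\norm{\mPi\vh}$.

Fix $\vh$ and the coins of $\cA$, and pad with zero vectors so that there are
exactly $m$ measurements. Let $\vf_j$ be the normalized component of the $j$th
measurement vector orthogonal to the earlier ones, and let $r_j$ be the inner
product of $\vf_j$ with the input. If that component vanishes, set
$\vf_j=\mathbf0$ and let $r_j$ be a fresh $\cN(0,1)$ variable. The first $j$
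responses can be recovered from $r_1,\dots,r_j$. So $\vf_j$ is a function of
$r_1,\dots,r_{j-1}$, and both the decision and the projector
$\mPi(\vr)=\sum_j\vf_j\vf_j^\T$ are functions of $\vr=(r_1,\dots,r_m)$.

Run $\cA$ on $\vg+\vh$. Orthogonal components of a standard Gaussian are
independent. So, by induction on $j$, conditionally on $r_1,\dots,r_{j-1}$ the
component of $\vg$ orthogonal to $\vf_1,\dots,\vf_{j-1}$ is still standard
Gaussian on that subspace, and $r_j\sim\cN(\vf_j^\T\vh,1)$. Thus $\vr$ has density
\[
  p_{\vh}(\vr)=p_{\mathbf0}(\vr)\,
  \exp\Big(\sum_j r_j\,\vf_j^\T\vh-\tfrac12\norm{\mPi(\vr)\vh}^2\Big),
\]
where $p_{\mathbf0}$ is its density on input $\vg$. Since $\cosh\ge1$ and
$e^{-s^2/2}\ge1-s$ for $s\ge0$,
\[
  \frac{p_{\vh}(\vr)+p_{-\vh}(\vr)}2
  \ge p_{\mathbf0}(\vr)\,e^{-\norm{\mPi(\vr)\vh}^2/2}
  \ge p_{\mathbf0}(\vr)\big(1-\norm{\mPi(\vr)\vh}\big).
\]
Integrate over the accepting $\vr$, then average over the coins and the symmetric
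vector $\vh$. This gives
$\Pr[\cA\text{ accepts }\vg+\vh]\ge\Pr[\cA\text{ accepts }\vg]-\E\norm{\mPi\vh}$.
\end{proof}

In the next two proofs, $\vw$ is the vector from Lemma~\ref{lem:span}, $\pm$ is an
independent uniform sign, and $\mP$ projects onto the span of the $t$ query
vectors chosen on the pure noise input. As $\mP$ is independent of $\vw$, we may
apply Lemma~\ref{lem:span} conditionally on $\mP$.

\subsection{Proof of the Trace Estimation Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Given $\vz\in\R^D$, run the algorithm on $\mA=\vz\vz^\T$. The query
$\vv^\T\mA\vv=(\vv^\T\vz)^2$ takes one linear measurement, so $\mPi=\mP$. Since
$\tr(\mA)=\norm{\vz}^2$, the square root of the absolute value of the output
$\sqrt K$-approximates $\nu(\vz)=\norm{\vz}$. Take $M=\sqrt D$ and
$\vh=\pm51\sqrt{KD}\,\vw$. Lemmas~\ref{lem:adaptive} and~\ref{lem:span} give
\[
  \tfrac14\le51\sqrt{KD}\;\E\norm{\mP\vw}\le102\sqrt K\,t^{3/4}\beta^q,
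\]
so $t\ge408^{-4/3}B^q/K^{2/3}$.
\end{proof}

\subsection{Proof of the Spectral Norm Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Given $\mZ\in\R^{D\times D}$, run the algorithm on $\mA=\mZ+\mZ^\T$. It
$K$-approximates the seminorm $\nu(\mZ)=\norm{\mZ+\mZ^\T}_2$, for which we may
take $M=4\sqrt D$. We answer a query $\vv$ by measuring every entry of $\mZ\vv$
and $\mZ^\T\vv$. These are the Frobenius inner products of $\mZ$ with
$\ve_j\vv^\T$ and $\vv\ve_j^\T$, where $\ve_j$ ranges over the standard basis. A
matrix $\mY$ is orthogonal to all the measurements exactly when
$\mY\mP=\mP\mY=\mathbf0$. Therefore
\[
  \mPi(\mH)=\mH-(\mI-\mP)\mH(\mI-\mP)=\mP\mH+(\mI-\mP)\mH\mP .
\]
Take $\mH=\pm102K\sqrt D\,\vw\vw^\T$, so that $\nu(\mH)=51KM$. Lemmas
\ref{lem:adaptive} and~\ref{lem:span} give
\[
  \tfrac14\le\E\big[\norm{\mP\mH}_F+\norm{\mH\mP}_F\big]
  =204K\sqrt D\;\E\norm{\mP\vw}\le408K\,t^{3/4}\beta^q,
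\]
so $t\ge1632^{-4/3}B^q/K^{4/3}$.
\end{proof}

\section{Near-Orthogonality to the Whole Span}\label{sec:span}

It remains to prove Lemma~\ref{lem:span}. We start with a single vector from the
span.

\begin{lemma}\label{lem:moment}
Let $\rho>0$, and let $\vu_1,\dots,\vu_q\in\C^n$ be independent bounded random
vectors with $(\E|\vz^\T\vu_k|^{4/3})^{3/4}\le\rho\norm{\vz}$ for all
$\vz\in\C^n$ and all $k$. Let $\vu=\vu_1\otimes\cdots\otimes\vu_q$. If $\vx$ is a
linear combination of at most $t$ Kronecker vectors, then
\[
  \E|\vx^\T\vu|\le t^{1/4}\rho^q\norm{\vx}.
\]
\end{lemma}

\begin{proof}
Choose $\sigma_0=\sigma_0(\vu_1,\dots,\vu_q)$ of modulus one with
$|\vx^\T\vu|=\sigma_0\,\vx^\T\vu$, and put $\vy=\E[\sigma_0\vu]$. Then
$\E|\vx^\T\vu|=\vx^\T\vy$. We will find a flattening in which $\vy$ is small. Let
$\vgam=\vgam_1\otimes\cdots\otimes\vgam_q$, where the $\vgam_k\in\C^n$ have iid
standard complex Gaussian entries and are independent of each other and of the
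$\vu_k$. We look at $\E|\vgam^\T\vy|^4$ in two ways.

First, we bound it one mode at a time. For $k=1,\dots,q$, define
\[
  \sigma_k=\E_{\vu_k}\big[\sigma_{k-1}\,\vgam_k^\T\vu_k\big].
\]
This is a function of $\vgam_1,\dots,\vgam_k,\vu_{k+1},\dots,\vu_q$, and
$\sigma_q=\vgam^\T\vy$. Fix all variables other than $\vu_k$ and $\vgam_k$. Then
$\sigma_k=\vgam_k^\T\vz$ with $\vz=\E_{\vu_k}[\sigma_{k-1}\vu_k]$, and H\"older's
inequality gives
\[
  \norm{\vz}^2=\E_{\vu_k}\big[\sigma_{k-1}\,\bar\vz^\T\vu_k\big]
  \le\big(\E_{\vu_k}|\sigma_{k-1}|^4\big)^{1/4}\rho\norm{\vz}.
\]
Hence $\E_{\vgam_k}|\sigma_k|^4=2\norm{\vz}^4\le2\rho^4\,\E_{\vu_k}|\sigma_{k-1}|^4$.
Averaging over the other variables and iterating from $|\sigma_0|=1$, we get
\begin{equation}\label{eq:upper}
  \E|\vgam^\T\vy|^4\le2^q\rho^{4q}.
\end{equation}

Second, we compute it exactly. The fourth-moment formula for complex Gaussians,
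applied in each mode, gives
\[
  \E|\vgam^\T\vy|^4=\sum_{a,b,c,d\in[n]^q}y_a\bar y_by_c\bar y_d
  \prod_{k=1}^q\big(\delta_{a_kb_k}\delta_{c_kd_k}+\delta_{a_kd_k}\delta_{c_kb_k}\big).
\]
Expand the product, and let $S$ be the set of modes where the first term is
chosen. This forces $b=(a_S,c_{S^c})$ and $d=(c_S,a_{S^c})$, and the sum over
$a,c$ equals $\tr\big((\mY_S\overline{\mY}_S^{\,\T})^2\big)$. So
\begin{equation}\label{eq:exact}
  \E|\vgam^\T\vy|^4=\sum_{S\subseteq[q]}\norm{\mY_S}_{(4)}^4 .
\end{equation}

The sum in \eqref{eq:exact} has $2^q$ terms, so by \eqref{eq:upper} some $S$ has
$\norm{\mY_S}_{(4)}\le\rho^q$. For this $S$, as for any other, $\mX_S$ has rank at
most $t$, and so $\norm{\mX_S}_{(4/3)}\le t^{1/4}\norm{\mX_S}_F=t^{1/4}\norm{\vx}$.
Therefore
\[
  \vx^\T\vy=\tr(\mX_S^\T\mY_S)\le\norm{\mX_S}_{(4/3)}\norm{\mY_S}_{(4)}
  \le t^{1/4}\rho^q\norm{\vx}.\qedhere
\]
\end{proof}

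\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let the $\vu_k$ be independent and uniform on the sphere of radius $\sqrt n$ in
$\C^n$. For a unit vector $\vz$, the variable $|\vz^\T\vu_k|^2/n$ has the
$\mathrm{Beta}(1,n-1)$ law. So $\E|\vz^\T\vu_k|^{4/3}=\mu(n)$, where
\begin{equation}\label{eq:mu}
  \mu(s)=\frac{s^{2/3}\,\Gamma(5/3)\,\Gamma(s)}{\Gamma(s+2/3)}
  \qquad\text{satisfies}\qquad
  \frac{\mu(s+1)}{\mu(s)}=\frac{(1+1/s)^{2/3}}{1+2/(3s)}\le1
\end{equation}
by Bernoulli's inequality. Hence $\mu(n)\le\mu(2)=\frac35\,2^{2/3}=\beta^{4/3}$,
and Lemma~\ref{lem:moment} applies with $\rho=\beta$.

Let $\vw$ be the longer of $\operatorname{Re}\vu$ and $\operatorname{Im}\vu$,
scaled to unit length. Since $\norm{\vu}^2=D$, every real $\vx$ has
$|\vx^\T\vw|\le\sqrt{2/D}\,|\vx^\T\vu|$. Take an independent
$\vxi\sim\cN(\mathbf0,\mI_D)$ and apply Lemma~\ref{lem:moment} to $\vx=\mP\vxi$,
conditionally on $\vxi$. As $\E\norm{\mP\vxi}\le\sqrt t$,
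\[
  \E\norm{\mP\vw}=\sqrt{\tfrac\pi2}\;\E|(\mP\vxi)^\T\vw|
  \le\sqrt{\tfrac\pi D}\;t^{1/4}\beta^q\,\E\norm{\mP\vxi}
  \le\frac{2\,t^{3/4}\beta^q}{\sqrt D}.\qedhere
\]
\end{proof}

\section{Conclusion}

The exponential lower bounds of \cite{MSW25} follow from two short lemmas, and
ill-conditioned queries offer no way around them. We have not tried to optimize
the base $B$. For trace estimation with $n=2$, the estimator of \cite{MA23} uses
$O(1.5^q)$ real queries, and the right base remains open.

As a route to removing $\kappa$, \cite{MSW25} conjectured the following. If $\vu$
is a Kronecker product of independent uniform \emph{real} unit vectors, and $\mP$
projects onto the span of polynomially many Kronecker vectors, then
$\norm{\mP\vu}^2\le c_1^{-q}/n^q$ with probability at least $1-c_2^{-q}$, for some
$c_1,c_2>1$. Appendix~\ref{app:conj} shows that, for fixed $n$ and large $q$, this
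is true when $n\ge3$ and false when $n=2$. The exception is our reason for
building $\vw$ from complex factors.

\begin{thebibliography}{CEMT25}

\bibitem[AK19]{AK19}
T.~D. Ahle and J.~B.~T. Knudsen. Almost optimal tensor sketch.
arXiv:1909.01821, 2019.

\bibitem[Bec75]{Bec75}
W.~Beckner. Inequalities in Fourier analysis. \emph{Annals of Mathematics},
102(1):159--182, 1975.

\bibitem[BM26]{BM26}
L.~Beretta and C.~Musco. A tight analysis of Khatri-Rao oblivious subspace
embeddings. arXiv:2608.28094, 2026.

\bibitem[Bha97]{Bha97}
R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[CEMT25]{CEMT25}
C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp. Faster linear algebra
algorithms with structured random matrices. arXiv:2508.21189, 2025.

\bibitem[CCHL21]{CCHL21}
S.~Chen, J.~Cotler, H.-Y. Huang, and J.~Li. Exponential separations between
learning with and without quantum memory. In \emph{FOCS}, 2021.

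\bibitem[FKEG22]{FKEG22}
N.~Feldman, A.~Kshetrimayum, J.~Eisert, and M.~Goldstein. Entanglement estimation
in tensor network states via sampling. \emph{PRX Quantum}, 3(3):030312, 2022.

\bibitem[HM13]{HM13}
A.~W. Harrow and A.~Montanaro. Testing product states, quantum Merlin-Arthur games
and tensor optimization. \emph{Journal of the ACM}, 60(1), 2013.

\bibitem[LS01]{LS01}
W.~V. Li and Q.-M. Shao. Gaussian processes: inequalities, small ball
probabilities and applications. In \emph{Handbook of Statistics}, volume~19,
pages 533--597, 2001.

\bibitem[MA23]{MA23}
R.~A. Meyer and H.~Avron. Hutchinson's estimator is bad at
Kronecker-trace-estimation. arXiv:2309.04952, 2023.

\bibitem[MSW25]{MSW25}
R.~A. Meyer, W.~Swartworth, and D.~P. Woodruff. Understanding the Kronecker
matrix-vector complexity of linear algebra. In \emph{ICML}, PMLR
267:43909--43933, 2025. arXiv:2502.08029.

\bibitem[NW97]{NW97}
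N.~Nisan and A.~Wigderson. Lower bounds on arithmetic circuits via partial
derivatives. \emph{Computational Complexity}, 6(3):217--234, 1997.

\bibitem[Raz09]{Raz09}
R.~Raz. Multi-linear formulas for permanent and determinant are of
super-polynomial size. \emph{Journal of the ACM}, 56(2), 2009.

\bibitem[SER17]{SER17}
M.~Simchowitz, A.~El Alaoui, and B.~Recht. On the gap between strict-saddles and
true convexity: an $\Omega(\log d)$ lower bound for eigenvector approximation.
arXiv:1704.04548, 2017.

\bibitem[Ver18]{Ver18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press,
2018.

\end{thebibliography}

\appendix

\section{The Conjecture for Real Vectors}\label{app:conj}

\begin{theorem}
Let $\vu=\vu_1\otimes\cdots\otimes\vu_q$, where the $\vu_k$ are independent
uniform unit vectors in $\R^n$. Let $\mP$ project orthogonally onto the span of
$t$ fixed real Kronecker vectors.
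\begin{enumerate}
\item There is an absolute constant $\rho<1$ such that, for all $n\ge3$,
\[
  \Pr\big[\norm{\mP\vu}^2\ge\rho^q/n^q\big]\le2\,t^{3/4}\rho^{q/2}.
\]
\item For $n=2$ and $t=q+1$, the vectors can be chosen so that
$\norm{\mP\vu}^2\ge1/n^q$ always.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim, let $\vz\in\C^n$ be a unit vector. Then $|\vz^\T\vu_k|^2$ is
the quadratic form of $\operatorname{Re}(\bar\vz\vz^\T)$, a PSD matrix with trace
one and rank at most two. So it has the law of $p\theta_1^2+(1-p)\theta_2^2$,
where $p\in[0,1]$ and $\theta_1,\theta_2$ are two coordinates of $\vu_k$. The
expected $\frac23$-power of this variable is concave in $p$ and symmetric about
$p=\frac12$, so it is largest there. Since
$\theta_1^2+\theta_2^2\sim\mathrm{Beta}(1,\frac n2-1)$, equation \eqref{eq:mu}
gives
\[
  \E|\vz^\T(\sqrt n\,\vu_k)|^{4/3}\le\mu(n/2)\le\max\{\mu(3/2),\mu(2)\}=:\rho^{4/3}.
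\]
For $s>1$, $\mu(s)$ is the expected $\frac23$-power of a nonconstant variable of
mean one, so $\rho<1$ by Jensen's inequality. Applying Lemma~\ref{lem:moment} to
$\vx=\mP\vxi$, as in the proof of Lemma~\ref{lem:span}, gives
$\E\norm{\mP\vu}\le2t^{3/4}\rho^q/\sqrt D$. Markov's inequality finishes the
claim.

For the second claim we use interpolation, in the manner of Ben-Or's construction
for symmetric polynomials (see \cite{NW97}). Let $\vv(s)=(1,s)^{\otimes q}$, and
let $\mP$ project onto the span of $\vv(0),\dots,\vv(q)$. The entries of $\vv(s)$
are polynomials of degree at most $q$ in $s$. So, with $\mathrm i=\sqrt{-1}$, the
vector $\vv(\mathrm i)$ is a complex combination of $\vv(0),\dots,\vv(q)$, and
$\mP\vv(\mathrm i)=\vv(\mathrm i)$. Each real unit vector $\vu_k$ has
$|(1,\mathrm i)^\T\vu_k|=1$. Hence
\[
  1=|\vv(\mathrm i)^\T\vu|=|\vv(\mathrm i)^\T\mP\vu|\le2^{q/2}\norm{\mP\vu}.\qedhere
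\]
\end{proof}

\end{document}
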